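\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\tq}{\ge_T}
\newcommand{\te}{=_T}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HB}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\supp}{supp}

\title{The Shape of Hereditarily Baire Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a space $X$ let $\B(X)$ be its bounded subsets, $\HB(X)$ its closed hereditarily Baire subspaces and $\Sc(X)$ its closed scattered subspaces. We show that the topological vector space $C_p(X)$ determines the relative Tukey types of $(\B(X),\HB(X))$ and $(\B(X),\Sc(X))$ up to a factor $\omega$, and that this factor is unavoidable.

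This settles the problems of whether the hereditary Baire property and scatteredness are $l$-invariant. Neither is: the Arhangel'skii--Franklin space, which is countable and has no isolated points, has the same free topological group as $\omega\times(\omega+1)$. But both properties are $l$-invariant among Fr\'echet spaces and among $q$-spaces, and for arbitrary spaces both are preserved by linear homeomorphisms of $C_p^*$.

Consistently, there is a hereditarily Baire separable metrizable $X$ with a continuous linear surjection from $C_p(X)$ to $C_p(\mathbb{Q})$.

\smallskip
Keywords: Tukey order, hereditarily Baire space, scattered space, $l$-equivalence, free topological group.

MSC Classification: 03E17, 06A07, 22A05, 54C35, 54E52, 54G12.
\end{abstract}

\section{Introduction}

This paper decides whether two completeness properties of a space $X$, being hereditarily Baire and being scattered, are determined by the function space $C_p(X)$, or by the free topological group $F(X)$. In general they are not. We identify weaker properties which are determined, and apply them to show that the original two are invariants in wide classes of spaces, including the metrizable spaces.

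All spaces are Tychonoff. A space is \emph{hereditarily Baire} if its closed subspaces are all Baire, and \emph{scattered} if each non-empty subspace has an isolated point. Write $C_p(X)$ for the continuous real valued functions on $X$ with the pointwise topology, and $C_p^*(X)$ for the subspace of bounded functions. Two spaces are \emph{$M$-equivalent} if their free topological groups are topologically isomorphic, \emph{$A$-equivalent} if their free Abelian topological groups are, and \emph{$l$-equivalent} if their $C_p$-spaces are linearly homeomorphic. Each of these relations implies the next (see \cite{AT}).

Krupski and Kucharski \cite[Problem~1]{KK} ask whether the hereditary Baire property is $l$-invariant. The invariance problem for scattered spaces is older, and goes back to Arhangel'skii (see the discussion in \cite{KK}). Earlier results point towards positive answers. Among metrizable spaces, continuous linear surjections of $C_p$-spaces preserve complete metrizability \cite{BGP} and scatteredness \cite{ELV}. Scatteredness is $l$-invariant among first countable paracompact spaces \cite{Baars}. In \cite{KK} positive results on the hereditary Baire property are obtained for $A$-equivalence in restricted classes of spaces, and continuous linear surjections are shown to preserve being a countable union of closed scattered subspaces.

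Our Tukey terminology comes from Feng and Gartside \cite{FG}. They measure the compact covers of a space by the relative Tukey order, show that passing to a free object over the space changes the resulting `shape' by at most a factor $\omega$, contributed by word length, and then deal with that factor separately. We prove an analogous result for covers by hereditarily Baire, or scattered, subspaces. For these covers the factor cannot always be removed, as the counterexample shows.

Let $\mathcal{A}$ and $\PP$ be families of sets, with $\PP$ directed by inclusion. A subfamily $\mathcal{C}$ of $\PP$ is \emph{cofinal} for $\mathcal{A}$, or for the pair $(\mathcal{A},\PP)$, if each member of $\mathcal{A}$ lies inside a member of $\mathcal{C}$. (Unlike \cite{FG}, we do not require $\mathcal{A}\subseteq\PP$.) A subset $\mathcal{C}$ of $\PP\times\omega$ is cofinal for $(\mathcal{A},\PP)\times\omega$ if for all $A\in\mathcal{A}$ and $k\in\omega$ there is $(P,n)\in\mathcal{C}$ with $A\subseteq P$ and $k\le n$. The directed sets $\mathbf{1}$ and $\omega$ count as pairs, with the usual meaning of cofinal. One pair is $\tq$ another if some map between their directed sets, a \emph{relative Tukey quotient}, sends cofinal sets to cofinal sets. We write $\te$ when this holds in both directions.

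A subset of $X$ is \emph{bounded} if every member of $C_p(X)$ is bounded on it. Denote by $\B(X)$, $\K(X)$, $\HB(X)$ and $\Sc(X)$ the families of bounded, compact, closed hereditarily Baire, and closed scattered subsets of $X$. Note that $X$ is hereditarily Baire exactly when $\mathbf{1}\tq(\B(X),\HB(X))$, and scattered exactly when $\mathbf{1}\tq(\B(X),\Sc(X))$.

Section~2 prepares the ground. It gives conditions under which a factor $\omega$ can be discarded, and establishes what we need about finitely supported measures.

In Section~3 we prove (Theorem~\ref{th:tukey}) that if $X$ and $Y$ are $l$-equivalent then
\[(\B(X),\HB(X))\times\omega\te(\B(Y),\HB(Y))\times\omega,\]
and likewise with $\Sc$ in place of $\HB$. Then we show (Theorem~\ref{th:komega}) that every countable $k$-space $Y$ with $\omega\tq\K(Y)$ is $M$-equivalent to a countable locally compact space. Such a $Y$ need not have any isolated points, so neither of our properties is even $M$-invariant.

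Section~4 contains the applications. Theorem~\ref{th:thin} says precisely when a space $Y$ which is $l$-equivalent to a hereditarily Baire, or scattered, space inherits the property. It always does if it is Fr\'echet or a $q$-space, and `Fr\'echet' cannot be weakened to `sequential'. For $C_p^*$ no hypothesis on the spaces is needed (Theorem~\ref{th:star}). Finally, Theorem~\ref{th:surj} shows that the result of \cite{BGP} on linear surjections consistently fails for hereditarily Baire metrizable spaces. This last theorem is the only one which needs an assumption beyond \textsc{ZFC}.

\section{Core Results on Covers and Supports}

A space is \emph{crowded} if it has no isolated points. Recall that a space is hereditarily Baire if and only if no non-empty closed subspace is meagre in itself, and is scattered if and only if no non-empty closed subspace is crowded. The two properties will be treated together, with the scattered case in parentheses.

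\begin{lem}\label{l:nwd}
Let $F$ be a closed subspace of $X$ which is meagre in itself (crowded), and let $H$ be in $\HB(X)$ (in $\Sc(X)$). Then $F\cap H$ is nowhere dense in $F$.
\end{lem}
\begin{proof}
Let $U$ be the interior of $F\cap H$ in $F$. As $U$ is open in a closed subspace of $H$, it is Baire (scattered). As it is open in $F$, it is meagre in itself (crowded). So $U$ is empty.
\end{proof}

It follows that $\HB(X)$ and $\Sc(X)$ are closed under finite unions, and so are directed. Observe that $\omega\tq(\mathcal{A},\PP)$ if and only if some increasing sequence in $\PP$ is cofinal for $\mathcal{A}$.

\subsection{Thin Spaces}

Call a non-empty space $F$ \emph{thin} if some increasing sequence of closed nowhere dense subsets of $F$ is cofinal for $\B(F)$. A thin space is meagre in itself, and hence crowded. The next result shows that the converse is far from true. It is what allows us to discard factors $\omega$.

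A point $y$ is a \emph{Fr\'echet point} if whenever $y\in\cl{A}$ some sequence in $A$ converges to $y$. It is a \emph{$q$-point} if it has neighborhoods $U_n$ such that every sequence $(y_n)_n$ with $y_n\in U_n$ has a cluster point. A space is \emph{Fr\'echet}, or a \emph{$q$-space}, if all its points are of the corresponding kind. Both classes contain the first countable spaces, and both are closed under taking closed subspaces.

\begin{prop}\label{pr:notthin}
A space with a Fr\'echet point or a $q$-point is not thin.
\end{prop}
\begin{proof}
Suppose $(N_n)_n$ witnesses that $F$ is thin. In each case we find a bounded set contained in no $N_n$.

First let $y$ be a $q$-point, with witnessing neighborhoods $U_n$, which we may take open and decreasing. Pick $y_n\in U_n\setminus N_n$. Every subsequence of $(y_n)_n$ has a cluster point, so $\{y_n:n\in\omega\}$ is bounded. It lies in no $N_n$.

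Now let $y$ be a Fr\'echet point. As $F$ is crowded, there are points $y_n\ne y$ converging to $y$. Choose open $U_n$ containing $y_n$ with $y\notin\cl{U_n}$, and set $A=\bigcup_n(U_n\setminus N_n)$. Each $y_n$ is in $\cl{A}$, hence so is $y$. Take $a_k\in U_{n_k}\setminus N_{n_k}$ converging to $y$. Since $y\notin\cl{U_n}$ for every $n$, we have $n_k\to\infty$. So the compact set $\{y\}\cup\{a_k:k\in\omega\}$ lies in no $N_n$.
\end{proof}

\subsection{Supports and Variation}

The continuous linear functionals on $C_p(X)$, or on $C_p^*(X)$, are the finitely supported signed measures $\mu=\sum_x\mu(x)\delta_x$. Write $\langle\mu,f\rangle=\sum_x\mu(x)f(x)$, $|\mu|(A)=\sum_{x\in A}|\mu(x)|$ and $\|\mu\|=|\mu|(X)$. A family $(\mu_y)_{y\in Y}$ of such measures is \emph{continuous} if $y\mapsto\langle\mu_y,f\rangle$ is continuous for every $f$ in $C_p^*(X)$. Any continuous linear map $T:C_p(X)\to C_p(Y)$, or $T:C_p^*(X)\to C_p^*(Y)$, is \emph{represented} by a continuous family, in the sense that $Tf(y)=\langle\mu_y,f\rangle$.

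The next two lemmas are standard.

\begin{lem}\label{l:lsc}
Let $(\mu_y)_{y\in Y}$ be a continuous family of measures on $X$.

(1) For open $U\subseteq X$, the function $y\mapsto|\mu_y|(U)$ is lower semicontinuous.

(2) For closed $H\subseteq X$ and $n\in\omega$, the sets $\{y:\supp\mu_y\subseteq H\}$, $\{y:\|\mu_y\|\le n\}$ and $\{y:|\supp\mu_y|\le n\}$ are closed.
\end{lem}
\begin{proof}
For (1), note that $|\mu_y|(U)$ is the supremum of $\langle\mu_y,f\rangle$ over all continuous $f:X\to[-1,1]$ which vanish off $U$. For (2), apply (1) to $X\setminus H$, to $X$, and to families of $n+1$ pairwise disjoint open sets.
\end{proof}

\begin{lem}\label{l:bdd}
Let $(\mu_y)_{y\in Y}$ represent the continuous linear map $T$.

(1) If $T:C_p(X)\to C_p(Y)$ and $B\subseteq Y$ is bounded, then $\bigcup_{y\in B}\supp\mu_y$ is bounded in $X$, and $\sup_{y\in B}\|\mu_y\|<\infty$.

(2) If $T:C_p^*(X)\to C_p^*(Y)$, then $\sup_{y\in Y}\|\mu_y\|<\infty$.
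\end{lem}
\begin{proof}
The claim about supports is a theorem of Arhangel'skii \cite{Ar}; see also \cite[Section~6.8]{vM}. The claims about norms follow from the uniform boundedness principle, applied in the Banach space of bounded continuous functions on $X$, on which $\mu_y$ has norm $\|\mu_y\|$.
\end{proof}

The Baire property enters only through the following lemma.

\begin{lem}\label{l:baire}
Let $C$ be a non-empty Baire space and $(\lambda_x)_{x\in C}$ a continuous family of measures on $Y$. Let $(N_k)_k$ be an increasing sequence of closed subsets of $Y$ whose union, $F$, is closed. Then there are a non-empty open $U\subseteq C$ and a $k$ such that $F\cap\supp\lambda_x\subseteq N_k$ for all $x\in U$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:lsc}(2) and the Baire property, $|\supp\lambda_x|$ is bounded on some non-empty open set. Let $x_0$ be a point of that set where it takes its largest value, $m$. Choose pairwise disjoint open neighborhoods $V_1,\dots,V_m$ of the points of $\supp\lambda_{x_0}$.

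By Lemma~\ref{l:lsc}(1), for all $x$ in some open neighborhood $U_0$ of $x_0$, the support of $\lambda_x$ meets every $V_i$ and has at most $m$ points. So it is $\{y_1(x),\dots,y_m(x)\}$, where $y_i(x)\in V_i$. Each $y_i$ is continuous on $U_0$, because for open $O\subseteq Y$ we have $y_i(x)\in O$ if and only if $|\lambda_x|(O\cap V_i)>0$.

Now define non-empty open sets $U_0\supseteq U_1\supseteq\dots\supseteq U_m$. If $y_i$ does not map $U_{i-1}$ into $F$, let $U_i=U_{i-1}\setminus y_i^{-1}(F)$. Otherwise the Baire space $U_{i-1}$ is covered by the closed sets $y_i^{-1}(N_k)$, and we take $U_i$ inside one of them. Then $U=U_m$ works for all large $k$.
\end{proof}

Supports may have unbounded size, so we cannot follow their points one at a time. Instead we control almost all of the mass. The argument is a variant of the one which passes fragmentability from a compact space to its measures \cite{Na,Ri}.

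\begin{lem}\label{l:frag}
Let $(W_\alpha)_{\alpha\le\kappa}$ be an increasing chain of open subsets of $X$, with unions taken at limit ordinals and $W_\kappa=X$. Set $D_\alpha=W_{\alpha+1}\setminus W_\alpha$. Let $F$ be a non-empty space, and $(\mu_y)_{y\in F}$ a continuous family of measures on $X$ with $\sup_y\|\mu_y\|<\infty$ and $|\mu_y|(W_0)=0$ for all $y$.

Then for each $\epsilon>0$ there are a non-empty open $V\subseteq F$ and a finite $A\subseteq\kappa$ such that $|\mu_y|\big(X\setminus\bigcup_{\gamma\in A}D_\gamma\big)<\epsilon$ for all $y\in V$.
\end{lem}
\begin{proof}
We prove the following by induction on $\alpha\le\kappa$: for every non-empty open $U\subseteq F$ and every $\epsilon>0$, there are a non-empty open $V\subseteq U$ and a finite $A\subseteq\alpha$ with
\[|\mu_y|\Big(W_\alpha\setminus\bigcup_{\gamma\in A}D_\gamma\Big)<\epsilon\quad\text{for all }y\in V.\]

This is clear for $\alpha=0$, so let $\alpha>0$. Put $s=\sup_{y\in U}|\mu_y|(W_\alpha)$, which is finite, and pick $y_0\in U$ with $|\mu_{y_0}|(W_\alpha)>s-\epsilon/2$. As $\mu_{y_0}$ has finite support, there is $\beta<\alpha$ such that $W_\alpha\cap\supp\mu_{y_0}\subseteq W_{\beta+1}$. The set
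\[U'=\{y\in U:|\mu_y|(W_{\beta+1})>s-\epsilon/2\}\]
contains $y_0$, and is open by Lemma~\ref{l:lsc}(1). By the definition of $s$, every $y$ in $U'$ has $|\mu_y|(W_\alpha\setminus W_{\beta+1})<\epsilon/2$. Apply the inductive hypothesis to $\beta$, $U'$ and $\epsilon/2$, obtaining $V$ and $A'$. Then $V$ and $A=A'\cup\{\beta\}$ are as required.
\end{proof}

\section{Covers of Linearly Equivalent Spaces}

We construct the Tukey quotient in section~\ref{ss:quot}, and show in section~\ref{ss:factor} that its factor $\omega$ is needed.

Say that $Y$ is an \emph{$l$-factor} of $X$ if there are continuous linear maps $S:C_p(Y)\to C_p(X)$ and $T:C_p(X)\to C_p(Y)$ such that $TS$ is the identity. Define \emph{$l^*$-factor} in the same way using $C_p^*$. Clearly $l$-equivalent spaces are $l$-factors of each other.

\subsection{The Tukey Quotient}\label{ss:quot}

Let $Y$ be an $l$-factor or an $l^*$-factor of $X$. Let $(\lambda_x)_{x\in X}$ represent $S$ and $(\mu_y)_{y\in Y}$ represent $T$. Since $TS$ is the identity, $\delta_y=\sum_x\mu_y(x)\lambda_x$. Comparing the coefficients of $\delta_y$ gives
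\begin{equation}\label{eq:one}
1=\sum_{x\in X}\mu_y(x)\,\lambda_x(y)\qquad\text{for all }y\in Y.
\end{equation}
For $n\in\omega$ and closed $H\subseteq X$ set $X_n=\{x:\|\lambda_x\|\le n\}$ and
\[\phi(H,n)=\{y\in Y:\|\mu_y\|\le n\text{ and }\supp\mu_y\subseteq H\cap X_n\}.\]
By Lemma~\ref{l:lsc}(2), $X_n$ is closed in $X$ and $\phi(H,n)$ is closed in $Y$. Evidently $\phi$ is order-preserving.

\begin{prop}\label{pr:main}
If $H$ is hereditarily Baire (scattered) then so is $\phi(H,n)$.
\end{prop}
\begin{proof}
Suppose not, and take a non-empty closed $F\subseteq\phi(H,n)$ which is meagre in itself (crowded). In the Baire case let $\mathcal{I}$ consist of the terms of an increasing sequence of closed nowhere dense subsets of $F$ with union $F$. In the scattered case let $\mathcal{I}$ be all finite subsets of $F$. Either way $\mathcal{I}$ is a directed family of nowhere dense subsets of $F$, and the following holds.
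\begin{quote}
$(*)$ For every non-empty closed $C\subseteq H$ there are a non-empty relatively open $D\subseteq C$ and an $N\in\mathcal{I}$ such that $F\cap\supp\lambda_x\subseteq N$ for all $x\in D$.
\end{quote}
In the Baire case this is Lemma~\ref{l:baire}. In the scattered case let $D$ consist of one isolated point of $C$.

Let $W_0=X\setminus H$. Given an open $W_\alpha\ne X$ containing $W_0$, apply $(*)$ to $C=X\setminus W_\alpha$ to get $D_\alpha$ and $N_\alpha$, and let $W_{\alpha+1}=W_\alpha\cup D_\alpha$. This set is open. Take unions at limit ordinals. The chain is strictly increasing, so it ends with some $W_\kappa=X$.

For $y$ in $F$ we have $\|\mu_y\|\le n$ and $|\mu_y|(W_0)=0$. Hence Lemma~\ref{l:frag} provides a non-empty relatively open $V\subseteq F$ and a finite $A\subseteq\kappa$ such that, writing $R=X\setminus\bigcup_{\alpha\in A}D_\alpha$, we have $|\mu_y|(R)<1/(n+1)$ for all $y\in V$.

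The set $\bigcup_{\alpha\in A}N_\alpha$ is nowhere dense in $F$, so we can pick $y\in V$ outside it. Then $\lambda_x(y)=0$ for every $x\notin R$. Also $|\lambda_x(y)|\le n$ for every $x\in\supp\mu_y$, because $\supp\mu_y\subseteq X_n$. Now (\ref{eq:one}) gives
\[1=\sum_{x\in R}\mu_y(x)\lambda_x(y)\le n\,|\mu_y|(R)<1,\]
a contradiction.
\end{proof}

\begin{thm}\label{th:tukey}
Let $\PP$ be either $\HB$ or $\Sc$. If $Y$ is an $l$-factor of $X$ then
\[(\B(X),\PP(X))\times\omega\tq(\B(Y),\PP(Y))\times\omega.\]
If $X$ and $Y$ are $l$-equivalent then the two sides are Tukey equivalent.
\end{thm}
\begin{proof}
By Proposition~\ref{pr:main}, the map $(H,n)\mapsto(\phi(H,n),n)$ takes $\PP(X)\times\omega$ into $\PP(Y)\times\omega$. Let $B$ be a bounded subset of $Y$. By Lemma~\ref{l:bdd}(1) for $T$, the set $B'=\bigcup_{y\in B}\supp\mu_y$ is bounded in $X$, and $\sup_{y\in B}\|\mu_y\|$ is finite. By the same lemma for $S$, also $\sup_{x\in B'}\|\lambda_x\|$ is finite. So there is an $n_B$ such that $B\subseteq\phi(H,n)$ whenever $B'\subseteq H$ and $n\ge n_B$. It follows that our map sends cofinal sets to cofinal sets. The last claim holds by symmetry.
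\end{proof}

If $(H_n)_n$ is increasing and cofinal for $\B(X)$, then $(\phi(H_n,n))_n$ is increasing and cofinal for $\B(Y)$. So we have found $l$-invariants valid for all spaces.

\begin{cor}\label{c:omega}
Let $\PP$ be either $\HB$ or $\Sc$, and let $Y$ be an $l$-factor of $X$. If $\omega\tq(\B(X),\PP(X))$ then $\omega\tq(\B(Y),\PP(Y))$.

In particular, if $X$ is hereditarily Baire (scattered), then $Y$ has an increasing sequence of closed hereditarily Baire (scattered) subspaces such that each bounded subset of $Y$ lies in one of them.
\end{cor}

In the scattered case, a countable family of closed scattered sets which covers the points of $Y$ is already given by \cite{KK}. What matters for the applications is that ours is cofinal for the bounded sets.

\subsection{The Factor $\omega$}\label{ss:factor}

A space is \emph{$k_\omega$} if it has an increasing cover by compact sets $K_n$ such that a set is closed whenever it meets each $K_n$ in a closed set. Equivalently, it is a $k$-space $Y$ with $\omega\tq\K(Y)$.

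The next proof collapses the $K_n$ one after another. Using a retraction to change the basis of a free topological group is an idea of Graev \cite{Gr}, developed by Okunev \cite{Ok}. Here the change is made infinitely often, so that the lengths of the words involved may be unbounded.

\begin{thm}\label{th:komega}
Every countable $k_\omega$-space is $M$-equivalent to a countable locally compact metrizable space.
\end{thm}
\begin{proof}
Let $(K_n)_n$ witness that the countable space $Y$ is $k_\omega$. We may assume that $Y$ is not compact, that $K_0\ne\emptyset$, and that the $K_n$ strictly increase. Each $K_n$ is countable and compact, so is metrizable, zero-dimensional and scattered. Hence for each $n\ge1$ there are a retraction $r_n:K_n\to K_{n-1}$, and a point $p_n\in K_n\setminus K_{n-1}$ which is isolated in $K_n$.

Let $K_n'=K_n\setminus\{p_n\}$. Let $c_n:K_n'\to Z_n$ be the quotient map which collapses $K_{n-1}$ to a point, $e_n$. Then $Z_n$ is a countable compact Hausdorff space, so
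\[X=K_0\oplus\bigoplus_{n\ge1}Z_n\]
is countable, locally compact and metrizable.

Define $a:X\to F(Y)$ by $a(y)=y$ for $y\in K_0$, and
\[a(c_n(y))=p_n\,r_n(y)^{-1}\,y\qquad\text{for }y\in K_n'.\]
The right side is continuous in $y$, and equals $p_n$ on $K_{n-1}$. So $a$ is well defined and continuous, and $a(e_n)=p_n$.

Define $b:Y\to F(X)$ by recursion. Let $b(y)=y$ for $y\in K_0$. Given $b$ on $K_{n-1}$, let $b(p_n)=e_n$ and
\[b(y)=b(r_n(y))\,e_n^{-1}\,c_n(y)\qquad\text{for }y\in K_n'.\]
On $K_{n-1}$ this agrees with the previous definition. By induction $b$ is continuous on each $K_n$, and hence on $Y$.

Extend $a$ and $b$ to continuous homomorphisms $\hat a:F(X)\to F(Y)$ and $\hat b:F(Y)\to F(X)$. Both composites fix the points of $K_0$, and $\hat a(b(p_n))=p_n$. For $y\in K_n'$ we compute, using induction on $n$ in the first line:
\begin{align*}
\hat a(b(y))&=r_n(y)\cdot p_n^{-1}\cdot p_n\,r_n(y)^{-1}y=y,\\
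\hat b(a(c_n(y)))&=e_n\cdot b(r_n(y))^{-1}\cdot b(r_n(y))\,e_n^{-1}c_n(y)=c_n(y).
\end{align*}
Thus $\hat a$ and $\hat b$ are mutually inverse.
\end{proof}

The Arhangel'skii--Franklin space $S_\omega$ \cite{AF} is the set $\omega^{<\omega}$, in which $U$ is open if for every $t\in U$ we have $t^\frown m\in U$ for all but finitely many $m$. It is zero-dimensional, Hausdorff and sequential. Since $t^\frown m$ converges to $t$, it is crowded. Being countable, it is therefore meagre in itself.

\begin{ex}\label{ex:AF}
The spaces $S_\omega$ and $\omega\times(\omega+1)$ are $M$-equivalent. The second is scattered and completely metrizable, while the first is crowded and meagre in itself.
\end{ex}
\begin{proof}
List $\omega^{<\omega}$ as $t_0,t_1,\ldots$, without repetitions, so that each sequence comes after its proper initial segments. Let $K_n=\{t_0\}\cup\{t_i{}^\frown m:i\le n,\ m\in\omega\}$. Each $K_n$ is a finite union of convergent sequences with their limits, and by the definition of the topology these sets witness that $S_\omega$ is $k_\omega$. Now $K_0$ is a copy of $\omega+1$, and $K_n\setminus K_{n-1}$ is a sequence converging to the point $t_n$ of $K_{n-1}$. So every $Z_n$ in the proof of Theorem~\ref{th:komega} is also a copy of $\omega+1$.
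\end{proof}

For $X=\omega\times(\omega+1)$ and $Y=S_\omega$, and for $\PP$ either $\HB$ or $\Sc$, we have $\mathbf{1}\tq(\B(X),\PP(X))$ but $\mathbf{1}\not\tq(\B(Y),\PP(Y))$. So the factor $\omega$ cannot be dropped from Theorem~\ref{th:tukey}.

Theorem~\ref{th:komega} is a partial converse to Corollary~\ref{c:omega}, and it is natural to ask for more.

\begin{qu}
Let $Y$ be a countable space with $\omega\tq(\B(Y),\Sc(Y))$. Is $Y$ $l$-equivalent to a scattered space?
\end{qu}

\section{Applications}

\subsection{When the Properties are Invariant}

For arbitrary spaces, Example~\ref{ex:AF} answers both problems of the Introduction.

\begin{cor}
Neither the hereditary Baire property nor scatteredness is preserved by $M$-, $A$- or $l$-equivalence, even among countable $k_\omega$-spaces.
\end{cor}

Thin subspaces turn out to be the only obstruction.

\begin{thm}\label{th:thin}
Let $X$ be hereditarily Baire (scattered), and let $Y$ be an $l$-factor of $X$. Then every non-empty closed subspace of $Y$ which is meagre in itself (crowded) is thin.

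Hence $Y$ is hereditarily Baire (scattered) if and only if it has no thin closed subspace.
\end{thm}
\begin{proof}
Let $(Y_n)_n$ be the sequence given by Corollary~\ref{c:omega}, and let $F$ be a subspace as in the statement. By Lemma~\ref{l:nwd} each $F\cap Y_n$ is nowhere dense in $F$. A bounded subset of $F$ is bounded in $Y$, and so lies in some $F\cap Y_n$. Thus $F$ is thin. The second claim follows, since thin spaces are meagre in themselves and crowded.
\end{proof}

Applying Proposition~\ref{pr:notthin} we deduce the following. Note that nothing further is assumed about $X$.

\begin{cor}\label{c:frechet}
Let $X$ be hereditarily Baire (scattered), and let $Y$ be an $l$-factor of $X$. If every non-empty closed subspace of $Y$ has, in its relative topology, a Fr\'echet point or a $q$-point, then $Y$ is hereditarily Baire (scattered).

In particular, both properties are $l$-invariant among Fr\'echet spaces and among $q$-spaces, and so among first countable spaces and among metrizable spaces.
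\end{cor}

By Example~\ref{ex:AF}, `Fr\'echet' cannot be replaced by `sequential', even when $X$ is Polish. On the other hand $\mathbb{Q}$ is not thin. So a space which is $l$-equivalent to a hereditarily Baire space never contains a closed copy of $\mathbb{Q}$, although it may be meagre in itself.

For spaces of bounded functions the factor $\omega$ does not arise, and invariance holds in full.

\begin{thm}\label{th:star}
Let $Y$ be an $l^*$-factor of $X$. If $X$ is hereditarily Baire (scattered) then so is $Y$. In particular, both properties are preserved by linear homeomorphisms between $C_p^*(X)$ and $C_p^*(Y)$, for arbitrary spaces $X$ and $Y$.
\end{thm}
\begin{proof}
By Lemma~\ref{l:bdd}(2), applied to $S$ and to $T$, we have $Y=\phi(X,n)$ for all large $n$. Now use Proposition~\ref{pr:main}.
\end{proof}

\subsection{Linear Surjections}

Baars, de Groot and Pelant \cite{BGP} proved that if $X$ and $Y$ are metrizable, $X$ is completely metrizable, and $C_p(X)$ maps continuously and linearly onto $C_p(Y)$, then $Y$ is completely metrizable. No right inverse is needed. We show that, consistently, Corollary~\ref{c:frechet} cannot be improved in the same way. The surjection will be an averaging operator of Milutin type (see \cite{Pe}), and whether it is onto depends on the compact subsets of the remainder of $X$.

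Let $Z=\{0,1\}^\omega$ and $W=\{-1,0,1\}^\omega$, and let $\pi:W\to Z$ take absolute values coordinatewise. Let $Q$ be the set of eventually zero sequences in $Z$, which is homeomorphic to $\mathbb{Q}$, and let $P=Z\setminus Q$. Let $m$ be the usual product measure on $\{-1,1\}^\omega$. For $z\in Z$ let $m_z$ be the image of $m$ under coordinatewise multiplication, $\varepsilon\mapsto\varepsilon z$. This is a probability measure on $\pi^{-1}(z)$, and it has finite support when $z$ is in $Q$.

Suppose $\pi^{-1}(Q)\subseteq X\subseteq W$. For $f\in C_p(X)$ and $q\in Q$ define $Tf(q)=\int f\,dm_q$. Fix $q$ and $\eta>0$. As $f$ is continuous at the finitely many points of $\pi^{-1}(q)$, there is an $n$ such that $|f(\varepsilon q')-f(\varepsilon q)|<\eta$ for all $\varepsilon$, whenever $q'\in Q$ and $q'\rest n=q\rest n$. So $Tf$ is continuous, and $T$ is a continuous linear map from $C_p(X)$ to $C_p(Q)$.

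\begin{lem}\label{l:onto}
Suppose that for every compact $K\subseteq P$ there is a compact $L\subseteq\pi^{-1}(K)\setminus X$ such that $m_z(L)\ge1/2$ for all $z\in K$. Then $T$ is onto.
\end{lem}
\begin{proof}
We first prove a special case.
\begin{quote}
$(\dagger)$ If $K\subseteq P$ is compact and $h:Z\setminus K\to\mathbb{R}$ is locally constant, then there is $f\in C_p(X)$ with $Tf=h\rest Q$ and $\sup|f|\le2\sup|h|$.
\end{quote}
If $K$ is empty take $f=h\circ\pi$. Otherwise take $L$ as in the hypothesis, and let $L^n$ be the clopen set of all $w\in W$ such that $w\rest n=v\rest n$ for some $v\in L$. The sets $L^n$ decrease, and their intersection is $L$.

For $z\notin K$ let $n(z)$ be the largest $n$ such that $z\rest n=z'\rest n$ for some $z'\in K$. As $m_z(L^n)$ depends only on $z\rest n$, we have $m_z(L^{n(z)})\ge1/2$. For $w\in X$, with $z=\pi(w)$, define
\[f(w)=\begin{cases}h(z)/m_z(L^{n(z)})&\text{if }z\notin K\text{ and }w\in L^{n(z)},\\0&\text{otherwise.}\end{cases}\]
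Then $\sup|f|\le2\sup|h|$, and $\int f\,dm_q=h(q)$ for all $q\in Q$.

It remains to check continuity. Since $n(z)$ is locally constant on $Z\setminus K$, the function $f$ is locally constant on the open set $X\setminus\pi^{-1}(K)$. Take any $w_0$ in $X\cap\pi^{-1}(K)$. Then $w_0\notin L$, so $w_0\notin L^n$ for some $n$. Suppose $w\in X$ and $w\rest n=w_0\rest n$. Then $w\notin L^n$, and either $\pi(w)\in K$ or $n(\pi(w))\ge n$. In both cases $f(w)=0$. So $f$ vanishes near $w_0$, and $(\dagger)$ is proved.

Now take any $g\in C_p(Q)$. Let $O_n$ be the union of all basic cylinders $U$ of $Z$ such that $g(U\cap Q)$ has diameter at most $2^{-n}$. The sets $O_n$ are open, decrease, and contain $Q$. Each $O_n$ is the disjoint union of the maximal such cylinders. Define $h_n:O_n\to\mathbb{R}$ to be constant on each maximal cylinder, with some value taken there by $g$. Then $|g-h_n|\le2^{-n}$ on $Q$.

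For $n\ge1$ the function $h_n-h_{n-1}$ is locally constant on $O_n$. It is bounded in absolute value by $3\cdot2^{-n}$ on the dense set $Q$, and hence on $O_n$. Apply $(\dagger)$ to $h_0$ to get $f_0$, and to $h_n-h_{n-1}$ to get $f_n$. The series $\sum_nf_n$ converges uniformly, to a continuous $f$, and $Tf=\lim_nh_n\rest Q=g$.
\end{proof}

Recall that $\mathfrak{d}$ is the least size of a compact cover of $\omega^\omega$, and $\mathrm{non}(\mathcal{N})$ is the least size of a subset of $\{-1,1\}^\omega$ which is not $m$-null. Both equal $\mathfrak{c}$ under the Continuum Hypothesis, and under Martin's Axiom.

\begin{thm}\label{th:surj}
If $\mathfrak{d}=\mathrm{non}(\mathcal{N})=\mathfrak{c}$ then there are a hereditarily Baire subspace $X$ of the Cantor set and a continuous linear surjection from $C_p(X)$ to $C_p(\mathbb{Q})$.
\end{thm}
\begin{proof}
For $w\in\pi^{-1}(P)$ let $\sigma(w)\in\{-1,1\}^\omega$ list the non-zero terms of $w$ in order. Then $\sigma$ is continuous on $\pi^{-1}(P)$, and for each $z\in P$ it carries $m_z$ to $m$.

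List the compact subsets of $P$ as $\{K_\alpha:\alpha<\mathfrak{c}\}$, and the non-empty countable crowded subsets of $W$ as $\{E_\alpha:\alpha<\mathfrak{c}\}$. By recursion we choose compact sets $L_\alpha\subseteq\pi^{-1}(K_\alpha)$ and, for certain $\alpha$, points $w_\alpha$.

At stage $\alpha$, if $E_\alpha$ meets $\bigcup_{\beta<\alpha}L_\beta$ then no point is chosen. Otherwise the sets $L_\beta\cap\cl{E_\alpha}$, for $\beta<\alpha$, are fewer than $\mathfrak{d}$ compact subsets of $\cl{E_\alpha}\setminus E_\alpha$. This space is the complement of a countable dense subset of a Cantor set, so is homeomorphic to $\omega^\omega$. Hence we can pick
\[w_\alpha\in\cl{E_\alpha}\setminus\Big(E_\alpha\cup\bigcup_{\beta<\alpha}L_\beta\Big).\]

Next consider the points $\sigma(w_\beta)$, for those $\beta\le\alpha$ such that $w_\beta$ was chosen and lies in $\pi^{-1}(P)$. There are fewer than $\mathrm{non}(\mathcal{N})$ of them, so some compact $C_\alpha\subseteq\{-1,1\}^\omega$ with $m(C_\alpha)\ge1/2$ misses them all. Put
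\[L_\alpha=\{w\in\pi^{-1}(K_\alpha):\sigma(w)\in C_\alpha\}.\]
This set is compact, contains no $w_\beta$ with $\beta\le\alpha$, and has $m_z(L_\alpha)\ge1/2$ for all $z\in K_\alpha$.

Let $X=W\setminus\bigcup_{\alpha<\mathfrak{c}}L_\alpha$. Then $X$ contains $\pi^{-1}(Q)$ and every chosen point. By Lemma~\ref{l:onto}, $T$ maps $C_p(X)$ onto $C_p(Q)$.

By Hurewicz's theorem (see \cite[Section~1.9]{vM}), a separable metrizable space is hereditarily Baire if it has no non-empty countable crowded closed subspace. Take any non-empty countable crowded $E\subseteq X$, say $E=E_\alpha$. It misses every $L_\beta$, so $w_\alpha$ was chosen, and $w_\alpha$ is in $(X\cap\cl{E})\setminus E$. Thus $E$ is not closed in $X$, and $X$ is hereditarily Baire.
\end{proof}

By Corollary~\ref{c:frechet} this surjection has no continuous linear right inverse. In the proof of Lemma~\ref{l:onto} a bounded $g$ yields a bounded $f$, so $T$ also maps $C_p^*(X)$ onto $C_p^*(Q)$. Hence the right inverse cannot be omitted from Theorem~\ref{th:star} either. We have not been able to remove the set theoretic hypothesis.

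\begin{qu}
Is there, in \textsc{ZFC}, a hereditarily Baire metrizable space $X$ with a continuous linear surjection from $C_p(X)$ to $C_p(\mathbb{Q})$? Is there one if $\mathrm{non}(\mathcal{N})<\mathfrak{b}$?
\end{qu}

\end{document}
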